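\documentclass[aps,prd,preprint,nobibnotes]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\BbbR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Realpart}{Re}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]

\begin{document}

\title{Smooth and sharp creation of a pointlike source:\\
finite radiated energy and unbroken correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact Wightman function of a massless scalar field in
$(3+1)$-dimensional Minkowski spacetime when a pointlike source is switched on
through a smooth time-dependent boundary condition. Zhou, Carrington, Kunstatter
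and Louko reported that this process emits infinite negative energy, and they
suggested that it may break correlations in the manner of a black hole firewall.
We prove that the state is Hadamard everywhere away from the source, so that
$\langle T_{00}\rangle$ is smooth across the light cone of the creation event.
The reported infinity is an explicit term produced by taking the coincidence
limit under the mode integral. The same term accounts for the infinite pulses
reported in the creation of a wall and of a spherical shell. The energy radiated
in a creation of duration $\lambda^{-1}$ is finite and positive, and its infimum
over all profiles lies between $0.171\lambda$ and $0.184\lambda$. For an
Unruh-DeWitt detector that crosses the pulse, we obtain both the divergent and
the finite part of the response as $\lambda\to\infty$. Finally, however rapid
the creation, the two sides of the light cone remain at least as entangled as
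in the Minkowski vacuum.
\end{abstract}

\maketitle

\section{Introduction}

A quantum field that starts in its vacuum is in general excited when the
geometry or the boundary conditions change. Expanding universes~\cite{Parker},
moving mirrors~\cite{Moore,FD} and collapsing stars~\cite{Hawking} all radiate
for this reason. In the last case, the demand that evaporation be unitary has
led to the proposal that the field loses its correlations across the horizon,
which then carries an energetic curtain or firewall~\cite{BPZ,AMPS}. A boundary
that forms in flat spacetime provides a setting in which such a loss of
correlations, and its price in energy, can be calculated.

Brown and Louko~\cite{BL} studied the formation of a Dirichlet wall in $1+1$
dimensions. Zhou, Carrington, Kunstatter and Louko~\cite{ZCKL} studied the
formation of a pointlike source in $3+1$ dimensions over a time $\lambda^{-1}$.
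Under a sign assumption on a third derivative of the switching profile, they
found infinite negative energy at the front of the outgoing pulse, even for slow
switching. They also found a cloud of positive energy around the source, and a
$\ln\lambda$ divergence in the response of a detector that operates after the
pulse has passed. On these grounds they suggested that the process may be
singular enough to break correlations. Pulses of infinite positive energy were
reported for the wall~\cite{ZCKL} and for a spherical shell~\cite{CKLZ}, and
these scalar divergences were later contrasted with the finite energy of a wall
for fermions~\cite{WL}.

This leaves three questions. How can a smooth boundary condition send a
singularity into the bulk? What does a detector record when it passes through
the pulse? Are the correlations in fact broken? In this paper we answer these
questions for every smooth profile, by evaluating the Wightman function at all
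pairs of points.

We start with the energy. No singularity is sent into the bulk: the state is
Hadamard at $r>0$, and $\langle T_{00}\rangle$ is smooth there and vanishes to
all orders on the light cone $t=r$. This corrects the result of~\cite{ZCKL}
about the pulse. We use the same point-splitting definition as~\cite{ZCKL}, and
we show that the mode integral by which it was evaluated there differs from it by
\begin{equation}
\langle T_{00}\rangle_{\rm mode}-\langle T_{00}\rangle
=\frac{\gamma'(t-r)}{8\pi^2r^2}\,,
\label{eq:intro-diff}
\end{equation}
where $\gamma$ is the Robin coefficient at the origin. This term is the whole of
the reported divergence. Under the sign assumption of~\cite{ZCKL}, the energy
density just behind the front is in fact positive. The radiated energy $\cE$ is
finite, and its infimum over all profiles of duration $\lambda^{-1}$ satisfies
\begin{equation}
\left(\frac1{3\pi}+\frac{\pi}{48}\right)\lambda
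\;\le\;\inf\cE\;\le\;\frac{\lambda}{\sqrt3\,\pi}\,.
\label{eq:bounds}
\end{equation}
The two coefficients are $0.1715\ldots$ and $0.1837\ldots$. The outgoing pulses
from the wall and the shell likewise have finite energy.

Next, we let a static detector operate at arbitrary times, including the passage
of the pulse. We find its response at large $\lambda$ up to an error that tends
to zero. The only divergence is logarithmic, and it has the form that a classical
point charge of random strength would produce.

Last, we show that the observables inside the light cone contain an exact copy
of those of the free field, with the same correlations to the exterior. Source
creation therefore cannot reduce the entanglement across the light cone.

Several of our tools have precedents. Point-splitting for mirrors goes back to
Fulling and Davies~\cite{FD}, and Nicolaevici~\cite{Nicolaevici} expressed the
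flux from a semitransparent moving mirror exactly as a functional of its past
trajectory. Mismatches between point-splitting and mode-by-mode subtraction were
noticed by Solomon~\cite{Solomon} for a scalar field in a potential, and by Wan
Mokhtar and Louko~\cite{WL} for the fermionic wall. Hadamard states with timelike
boundaries have recently been studied for Dirichlet~\cite{CS} and for
Robin~\cite{CDJ} conditions; the issue here is the passage from the one to the
other, where the Robin coefficient diverges. The lower bound in
\eqref{eq:bounds} adapts the energy inequality method of Flanagan~\cite{Flanagan}
and of Fewster and Hollands~\cite{FH} to an antiperiodic field.

Section~\ref{sec:classical} solves the classical problem.
Section~\ref{sec:quantum} obtains the Wightman function and the energy.
Section~\ref{sec:detector} treats the detector and Section~\ref{sec:corr} the
correlations, and Section~\ref{sec:summary} discusses the results. The longer
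proofs, and the extension to the wall and the shell, are in four appendices.

We set $\hbar=c=1$ and use the signature $(+,-,-,-)$. Smooth means $C^\infty$,
and an overline is a complex conjugate. A subscript $1$ or $2$ on a function or
an operator indicates the argument to which it refers.

\section{Classical field\label{sec:classical}}

\subsection{Field equation and boundary condition}

The model is that of~\cite{ZCKL}. A real massless scalar field $\phi$ obeys the
wave equation at $r>0$, and only its spherically symmetric part
$f(t,r)/(\sqrt{4\pi}\,r)$ feels the source. With $u=t-r$ and $v=t+r$, we have
$\partial_u\partial_vf=0$ and
\begin{equation}
\beta(t)f(t,0)=\alpha(t)\,\partial_rf(t,0)\,,\qquad
\alpha=L\sin\theta\,,\quad\beta=\cos\theta\,.
\label{eq:bc}
\end{equation}
Here $L>0$ is a length, and $\theta(t)$ labels a self-adjoint extension of the
Laplacian, with $\theta=0$ giving the free field. We assume only that
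$\theta:\BbbR\to[0,\pi/2]$ is smooth and vanishes for $t\le0$. Where they are
finite, we write
\begin{equation}
\gamma=\beta/\alpha\,,\qquad g=\alpha/\beta\,.
\end{equation}

By a \emph{creation profile} we mean the special case considered in~\cite{ZCKL}.
Choosing $L=\lambda^{-1}$, this is $\theta(t)=h(\lambda t)$, where $h$ is smooth,
equals $0$ on $(-\infty,0]$ and $\pi/2$ on $[1,\infty)$, and lies strictly
between these values on $(0,1)$. The sharp limit is $\lambda\to\infty$ at
fixed~$h$.

\subsection{Mode functions}

Let $e_k(u)=e^{-iku}$ with $k>0$. The functions
\begin{equation}
U_k=\frac{e_k(v)+E_k(u)}{\sqrt{4\pi k}}
\end{equation}
satisfy \eqref{eq:bc} if and only if
\begin{equation}
\cL E_k=\cM e_k\,,\qquad
\cL=\alpha\partial+\beta\,,\quad\cM=\alpha\partial-\beta\,.
\end{equation}
The operator $\cL$ degenerates at the zeros of $\alpha$. We show in
Appendix~\ref{app:G} that it nevertheless has an inverse $G$ on
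$C^\infty(\BbbR)$, and that $G$ preserves smooth dependence on parameters.
Where $\alpha(u)=0$ we have $(GF)(u)=F(u)$. Where $\alpha(u)>0$ we have
\begin{equation}
(GF)(u)=\int_{u_*}^u ds\,\frac{F(s)}{\alpha(s)}
\exp\Bigl(-\int_s^u\gamma(z)\,dz\Bigr)\,,
\label{eq:G}
\end{equation}
where $u_*$ is the last zero of $\alpha$ before $u$. Hence
\begin{equation}
E_k=Se_k\,,\qquad S=G\cM=1-2A\,,\qquad AF=G(\beta F)\,.
\end{equation}
These are the modes of~\cite{ZCKL}. They reduce to the Minkowski modes at
$u\le0$, and they are smooth across $u=0$, where $C^{25}$ regularity was
established in~\cite{ZCKL}.

Since $\cL1=\beta$, we have $A1=1$ and $S1=-1$. Thus $(AF)(u)$ is an average of
$F$ over the past of $u$. Also, $(1-A)F=G(\alpha F')$.

For a creation profile, let $B(u)=\exp\bigl(-\int_u^{1/\lambda}\gamma\bigr)$ for
$u>0$. This function equals $1$ for $u\ge\lambda^{-1}$, and it extends smoothly
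by zero to $u\le0$ (Appendix B of~\cite{ZCKL}). For $u>0$ we then have
\begin{subequations}
\begin{align}
(AF)(u)&=\frac1{B(u)}\int_0^u ds\,B'(s)F(s)\,,
\label{eq:A}\\
(AF)'(u)&=\int_0^u ds\,\nu_u(s)F'(s)\,,\qquad
\nu_u(s)=\gamma(u)\frac{B(s)}{B(u)}\ge0\,,
\label{eq:Aprime}
\end{align}
\end{subequations}
where the second line follows from $(AF)'=\gamma(1-A)F$. In particular,
\begin{equation}
(SF)'=-F'\quad\text{for }u\le0\,,\qquad
(SF)'=F'\quad\text{for }u\ge\lambda^{-1}\,.
\label{eq:flip}
\end{equation}

\section{Quantised field\label{sec:quantum}}

\subsection{Field operator and the Wightman function}

We set $f=\int_0^\infty(a_kU_k+a_k^\dagger\overline{U_k})\,dk$ with
$[a_k,a^\dagger_{k'}]=\delta(k-k')$, quantise the other angular momenta as for
the free field, and denote the Fock vacuum by $|0\rangle$. The free field
$\phi_M$, with spherical part $f_M$, is built from the same operators. If $p$
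denotes the field with modes $e_k/\sqrt{4\pi k}$, then
\begin{equation}
f=p(v)+(Sp)(u)\,,\qquad f_M=p(v)-p(u)\,.
\label{eq:fp}
\end{equation}

The Wightman function is the distribution obtained by inserting
$e^{-\epsilon k}$ in the mode integral and letting $\epsilon\to0_+$. Let
\begin{equation}
\ell_\epsilon(x)=\ln(\epsilon+ix)\,,\qquad
\ell(x)=\ln|x|+\tfrac12 i\pi\sgn x\,.
\end{equation}
We have $\int_0^\infty k^{-1}e^{-\epsilon k}(e^{-ikx}-1)\,dk
=\ln\epsilon-\ell_\epsilon(x)$, and constants drop out of \eqref{eq:fp} because
$S1=-1$. We may therefore compute with
$\langle p(s_1)p(s_2)\rangle=-\ell_\epsilon(s_1-s_2)/(4\pi)$. The difference
between the Wightman functions of $\phi$ and $\phi_M$ is then
\begin{equation}
\Delta\cW=\frac{D(u_1,u_2)+N(u_1,v_2)+\overline{N(u_2,v_1)}}{4\pi r_1r_2}\,,
\label{eq:W}
\end{equation}
where $D$ and $N$ are the limits of
\begin{equation}
D_\epsilon=-\frac1{4\pi}(S_1S_2-1)\,\ell_\epsilon(u_1-u_2)\,,\qquad
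N_\epsilon=-\frac1{2\pi}(1-A)\,\ell_\epsilon(u-v)\,,
\label{eq:DN}
\end{equation}
with $A$ acting on $u$.

As $A$ is an average, $N_\epsilon$ converges in $L^1_{\rm loc}$ in $v$, locally
uniformly in $u$. For $v>u$ the singularity of $\ell$ is not reached, and
\begin{equation}
N(u,v)=\frac1{2\pi}\,G\Bigl[\frac{\alpha(\cdot)}{v-\cdot}\Bigr](u)
\label{eq:N}
\end{equation}
is real and smooth.

For $D$, the key is the identity
\begin{equation}
S_1S_2-1=G_1G_2(\cM_1\cM_2-\cL_1\cL_2)
=-2\,G_1G_2(\alpha_1\beta_2\partial_1+\beta_1\alpha_2\partial_2)\,.
\label{eq:key}
\end{equation}
Since $\ell_\epsilon'(x)=1/(x-i\epsilon)$, it gives
\begin{equation}
D_\epsilon=G_1G_2\Sigma_\epsilon\,,\qquad
\Sigma_\epsilon(u_1,u_2)=\frac L{2\pi}\,
\frac{\sin\bigl(\theta(u_1)-\theta(u_2)\bigr)}{u_1-u_2-i\epsilon}\,.
\end{equation}
The numerator vanishes at the pole. Off the diagonal, $\Sigma_\epsilon$ thus
tends to a function $\Sigma$ that extends smoothly to $\BbbR^2$, with
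$|\Sigma_\epsilon|\le|\Sigma|$ and
\begin{equation}
\Sigma(u,u)=\frac{\alpha'\beta-\alpha\beta'}{2\pi}\,.
\label{eq:Sigmadiag}
\end{equation}
This value is zero wherever $\alpha=0$, because $\alpha\ge0$. By \eqref{eq:G}
and dominated convergence, $D_\epsilon$ converges at every point, and locally
boundedly, to
\begin{equation}
D=\frac L{2\pi}\,G_1G_2\,
\frac{\sin\bigl(\theta(u_1)-\theta(u_2)\bigr)}{u_1-u_2}\,.
\label{eq:D}
\end{equation}
$D$ is real and symmetric, and by Appendix~\ref{app:G} it is smooth on all of
$\BbbR^2$.

It follows that $\Delta\cW$ is smooth whenever $r_1,r_2>0$ and
$|t_1-t_2|<r_1+r_2$. This set contains all coincident pairs. \emph{For every
smooth $\theta$, the state is therefore Hadamard throughout $r>0$, including the
light cone $t=r$.}

\subsection{Energy density}

As in~\cite{ZCKL}, we take the field to be minimally coupled and define
$\langle T_{00}\rangle$ as the coincidence limit of
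$(\partial_{u_1}\partial_{u_2}+\partial_{v_1}\partial_{v_2})\Delta\cW$. Let
\begin{equation}
\cT(u)=\partial_1\partial_2D\big|_{u_1=u_2=u}\,,\qquad
P=D(u,u)+2N(u,v)\,.
\end{equation}
Differentiating \eqref{eq:W}, with $r=(v-u)/2$, gives the energy density and the
outward flux,
\begin{subequations}
\begin{align}
4\pi r^2\langle T_{00}\rangle
&=\cT(t-r)-\frac12\,\partial_r\Bigl(\frac Pr\Bigr)\,,
\label{eq:T00}\\
4\pi r^2\langle T^{0r}\rangle&=\cT(t-r)+\frac{\partial_tP}{2r}\,.
\label{eq:T0r}
\end{align}
\end{subequations}
Both are smooth at $r>0$. They are zero for $t<r$, and so they vanish to all
orders at $t=r$. By \eqref{eq:T0r}, $\cT$ is the power radiated to null infinity.

For a creation profile and $u_1,u_2<\lambda^{-1}$, formula \eqref{eq:D} reads
\begin{equation}
D=\frac1{2\pi}A_1A_2Q\,,\qquad
Q=\frac{g(u_1)-g(u_2)}{u_1-u_2}
=\int_0^1dx\,g'\bigl(xu_1+(1-x)u_2\bigr)\,.
\label{eq:DQ}
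\end{equation}
By \eqref{eq:Aprime}, the power within the pulse, $0<u<\lambda^{-1}$, is then
\begin{equation}
\cT(u)=\frac1{2\pi}\int_0^u\!ds_1\int_0^u\!ds_2\,\nu_u(s_1)\nu_u(s_2)
\int_0^1\!dx\,x(1-x)\,g'''\bigl(xs_1+(1-x)s_2\bigr)\,.
\label{eq:flux}
\end{equation}
Outside the pulse $\cT$ vanishes, by \eqref{eq:flip}.

As a check, to first order in $g$ we may replace $A$ in \eqref{eq:DQ} by the
identity, and we find $\cT=g'''/(12\pi)$. To this order \eqref{eq:bc} describes
a Dirichlet mirror at $r=-g(t)$, and $g'''/(12\pi)$ is the known flux from such
a mirror~\cite{FD}.

\subsection{Comparison with the mode integral\label{subsec:compare}}

The formula for $\langle T_{00}\rangle$ in Section III\,B of~\cite{ZCKL} has the
form \eqref{eq:T00}. Its second term agrees with ours, because
$D_\epsilon(u,u)\to D(u,u)$. In its first term, $\cT$ is replaced by
\begin{equation}
\cT_{\rm mode}(u)=\int_0^\infty\frac{dk}{4\pi k}\bigl(|E_k'(u)|^2-k^2\bigr)
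=\lim_{\epsilon\to0_+}
\Bigl(\partial_1\partial_2D_\epsilon\big|_{u_1=u_2=u}\Bigr)\,.
\end{equation}
The second equality holds since the integral converges~\cite{ZCKL}. In
$\cT_{\rm mode}$ the points are thus brought together before the regulator is
removed, and in $\cT$ they are brought together afterwards.

The order matters. Where $\alpha>0$, we have
$\partial G=\alpha^{-1}-\gamma G$, so that at $u_1=u_2=u$
\begin{equation}
\partial_1\partial_2D_\epsilon
=\frac{\Sigma_\epsilon}{\alpha^2}
-\frac\gamma\alpha\,(G_1+G_2)\Sigma_\epsilon
+\gamma^2\,G_1G_2\Sigma_\epsilon\,.
\label{eq:three}
\end{equation}
The same formula holds for $D$ and $\Sigma$. The last two terms are integrals,
and they pass to the limit by dominated convergence. The first term is zero for
every $\epsilon>0$, whereas $\Sigma(u,u)/\alpha^2=-\gamma'/(2\pi)$ by
\eqref{eq:Sigmadiag}. Hence
\begin{equation}
\cT_{\rm mode}=\cT+\frac{\gamma'}{2\pi}\,,
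\label{eq:diff}
\end{equation}
which proves \eqref{eq:intro-diff}.

The missing piece can also be seen in the modes. At large $k$ we have
$E_k'=e^{-iku}\bigl(-ik-2\gamma+O(k^{-1})\bigr)$, so that
$E_k'(u_1)\overline{E_k'(u_2)}$ contains
$-2ik(\gamma_1-\gamma_2)e^{-ik(u_1-u_2)}$. For each $k$ this vanishes at
coincidence. Its integral against $dk/(4\pi k)$ is however
$-(\gamma_1-\gamma_2)/[2\pi(u_1-u_2)]$, which does not.

For a creation profile, the last term in \eqref{eq:diff} integrates over
$u>\delta$ to $-\gamma(\delta)/(2\pi)$, which tends to $-\infty$ as
$\delta\to0_+$. This is the infinite negative energy of~\cite{ZCKL}. It cannot
be regarded as an alternative renormalisation. The difference of the
stress-energy tensors of two Hadamard states is fixed locally by the difference
of their Wightman functions~\cite{Wald}, and at coincident points on the light
cone $\Delta\cW$ vanishes with all its derivatives.

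\subsection{Energy density near the light cone and near the source}

For the rest of this section we take a creation profile.

Suppose first, as in~\cite{ZCKL}, that $g'''\ge0$ on $[0,\delta]$ for some
$\delta<\lambda^{-1}$. Then $g'$ and $g''$ are non-negative there, and $Q$ is
non-negative and nondecreasing in each argument. By \eqref{eq:A} and
\eqref{eq:Aprime}, $A$ preserves both properties. For $0<u<\delta$, the function
$D(u,u)$ is hence non-negative and nondecreasing. Similarly,
$N=(2\pi)^{-1}A[g/(v-\cdot)]$ is positive, nondecreasing in $u$ and decreasing
in $v$. Thus $P>0$ and $\partial_rP=(\partial_v-\partial_u)P\le0$, while
$\cT\ge0$ by \eqref{eq:flux}. From \eqref{eq:T00},
\begin{equation}
\langle T_{00}\rangle>0\qquad\text{for }0<t-r<\delta\,.
\end{equation}

Next, for any creation profile, fix $t>0$ and let $r\to0$. From \eqref{eq:N},
\begin{equation}
N=\frac1{2\pi}\int_0^u\frac{B(s)}{B(u)}\,\frac{ds}{v-s}\,,\qquad
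\partial_uN=\frac1{4\pi r}-\gamma N\,,\qquad
|\partial_vN|\le\frac1{4\pi r}\,.
\end{equation}
Hence $P=-\pi^{-1}\ln r+O(1)$ and $\partial_rP=O(1/r)$, so that
$\langle T_{00}\rangle\sim-(\ln r)/(8\pi^2r^4)$. This is the positive cloud
found in~\cite{ZCKL} for $t>\lambda^{-1}$. All the results of~\cite{ZCKL} for
$u>\lambda^{-1}$ are unaffected by \eqref{eq:diff}, since $\gamma'=0$ there.

It follows that $\langle T_{00}\rangle$ is bounded below on each hypersurface of
constant $t$. The energy outside any sphere of radius $r_0>0$ is finite, and it
equals $\int_0^{t-r_0}\cT\,du+P(t,r_0)/(2r_0)$.

\subsection{Radiated energy}

The total energy that reaches null infinity is
\begin{equation}
\cE=\int_0^{1/\lambda}\cT(u)\,du\,.
\end{equation}
It is finite because $\cT$ is smooth. By scaling, $\cE/\lambda$ depends only
on~$h$.

We prove in Appendix~\ref{app:bounds} that the infimum of $\cE$ over $h$
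satisfies \eqref{eq:bounds}. The lower bound comes from the sign change in
\eqref{eq:flip}. When the $u$-axis is closed into a circle, the outgoing field
is antiperiodic, and an antiperiodic field has a higher ground state energy than
a periodic one. The upper bound comes from profiles that follow
$g(t)=\sqrt3\,\lambda t^2$ for almost all of the available time and then bring
$\gamma$ quickly to zero.

\section{Response of an Unruh-DeWitt detector\label{sec:detector}}

Consider a creation profile and a linearly coupled detector~\cite{Unruh,DeWitt}
at rest at radius $r$, with energy gap $\omega$. Its switching function $\chi$
is real, smooth and of compact support, and we place no restriction on where the
support lies. The source changes the response function by
\begin{equation}
\Delta\mathcal F(\omega)=\int dt_1\int dt_2\,e^{-i\omega(t_1-t_2)}
\chi(t_1)\chi(t_2)\,\Delta\cW(t_1,t_2)\,.
\end{equation}
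This is finite for every $\lambda$, since \eqref{eq:W} is locally integrable on
the worldline.

Write $B(u)=b(\lambda u)$, $u_i=t_i-r$ and $v_i=t_i+r$, and define
\begin{subequations}
\begin{align}
k_1&=-\int_0^1dy_1\int_0^1dy_2\,b'(y_1)b'(y_2)\ln|y_1-y_2|\,,\\
Y(t_1,t_2)&=\Theta(u_1)\Bigl[\Theta(u_2)\ln\frac{u_1}r
+\Theta(-u_2)\ln\Bigl(1+\frac{u_1}{|u_2|}\Bigr)
+\ell(-v_2)-\ell(u_1-v_2)\Bigr],
\end{align}
\end{subequations}
where $\Theta$ is the step function. We show in Appendix~\ref{app:sharp} that
\begin{equation}
8\pi^2r^2\Delta\cW=2\bigl(\ln(\lambda r)+k_1\bigr)\Theta(u_1)\Theta(u_2)
+Y(t_1,t_2)+\overline{Y(t_2,t_1)}+\mathcal R_\lambda\,,
\label{eq:Wsharp}
\end{equation}
where the $L^1$ norm of $\mathcal R_\lambda$ on any bounded set is
$O(\lambda^{-1}\ln\lambda)$ as $\lambda\to\infty$. Hence
\begin{align}
\Delta\mathcal F(\omega)
&=\frac{\ln(\lambda r)+k_1}{4\pi^2r^2}
\left|\int_r^\infty dt\,e^{-i\omega t}\chi(t)\right|^2
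\notag\\
&\quad+\frac1{4\pi^2r^2}\Realpart\int dt_1\int dt_2\,
e^{-i\omega(t_1-t_2)}\chi(t_1)\chi(t_2)\,Y(t_1,t_2)
+O\Bigl(\frac{\ln\lambda}\lambda\Bigr)\,.
\label{eq:Fsharp}
\end{align}
When $\chi$ is supported in $t>r$, the leading term is that found
in~\cite{ZCKL}.

Although the pulse carries an energy proportional to $\lambda$, crossing it adds
no new divergence to the response. The profile enters \eqref{eq:Fsharp} only
through the number $k_1$. The response has a finite sharp limit if and only if
$\int_r^\infty e^{-i\omega t}\chi(t)\,dt=0$, and the limit is then independent
of the profile. The divergent part of $\Delta\cW$ is the covariance of the
classical field $q\,\Theta(t-r)/r$, where $q$ is a random charge of variance
$(\ln\lambda)/(4\pi^2)$.

\section{Correlations across the light cone\label{sec:corr}}

For a creation profile, \eqref{eq:flip} and \eqref{eq:fp} show that the outgoing
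field $\partial_uf$ equals $\partial_uf_M$ before the pulse and
$-\partial_uf_M$ after it. For $u_1<0$ and $u_2>\lambda^{-1}$ we therefore have
\begin{equation}
\langle\partial_uf(u_1)\,\partial_uf(u_2)\rangle=\frac1{4\pi(u_1-u_2)^2}\,.
\end{equation}
This is the Minkowski correlation with its sign reversed. It keeps its full
strength in the sharp limit, arbitrarily close to the light cone.

There is a corresponding statement for the whole field and for every smooth
$\theta$. Let $0<\rho<T$, and define
\begin{equation}
\cO_{\rm in}=\{r>0,\ |t-T|+r<\rho\}\,,\qquad
\cO_{\rm out}=\{r>T+|t-T|\}\,.
\end{equation}
At time $T$ these regions are a ball inside the light cone and the exterior of
the light cone. Let $\mathfrak A(\cO)$ and $\mathfrak A_M(\cO)$ be the von
Neumann algebras generated by $\phi$ and $\phi_M$, smeared with test functions
supported in $\cO$. All of them act on the same Fock space, with the same state
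$|0\rangle$. We claim that
\begin{equation}
\mathfrak A(\cO_{\rm out})=\mathfrak A_M(\cO_{\rm out})\,,\qquad
\mathfrak A(\cO_{\rm in})\supseteq\mathfrak A_M(\cO_{\rm in})\,.
\label{eq:algebras}
\end{equation}

The equality holds because $u<0$ in $\cO_{\rm out}$. For the inclusion, split a
test function into its spherical average and a remainder. Both are supported in
$\cO_{\rm in}$, and $\phi$ and $\phi_M$ agree on the remainder. It thus suffices
to consider a test function $\psi(u,v)$ supported in $T-\rho<u<v<T+\rho$. Since
$f_M=\int_u^vp'(s)\,ds$, we have
\begin{equation}
\iint\psi f_M\,du\,dv=\int\varphi(s)p'(s)\,ds\,,\qquad
\varphi(s)=\iint_{u<s<v}\psi\,du\,dv\,,
\end{equation}
where $\varphi$ is smooth and compactly supported in $(T-\rho,T+\rho)$. Choose a
test function $\eta$ of unit integral, supported strictly between $T-\rho$ and
the support of $\varphi$. As $\partial_vf=p'(v)$,
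\begin{equation}
\int\varphi(s)p'(s)\,ds=-\iint\eta(u)\varphi'(v)\,f\,du\,dv\,.
\end{equation}
The function $\eta(u)\varphi'(v)$ is supported in $\cO_{\rm in}$, which proves
\eqref{eq:algebras}.

The algebras $\mathfrak A(\cO_{\rm in})$ and $\mathfrak A(\cO_{\rm out})$
commute. Indeed, $f$ in $\cO_{\rm in}$ involves $p'$ only on $[0,2T]$, whereas
in $\cO_{\rm out}$ it involves $p'$ with a weight that is constant near
$[0,2T]$, and the commutator of $p'$ with itself is proportional to $\delta'$.

By \eqref{eq:algebras}, the bipartite Minkowski vacuum is recovered exactly when
the interior party discards some of its observables. The mutual information, the
relative entanglement entropy and the maximal Bell correlation cannot increase
under such a restriction~\cite{HS}. \emph{Each of these is therefore at least as
large in the presence of the source as in the Minkowski vacuum.} The bound is
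independent of $h$ and $\lambda$, and it holds for $\rho$ arbitrarily close
to~$T$.

\section{Summary and discussion\label{sec:summary}}

We have obtained the Wightman function for the smooth creation of a pointlike
source and shown that the state is Hadamard away from the origin. The outgoing
pulse is smooth and carries a finite energy of at least $0.171\lambda$. The
cloud at the source and the logarithmic divergences of the sharp limit, found
in~\cite{ZCKL}, are confirmed. These divergences do not signal a loss of
correlations: the entanglement across the light cone never falls below its
vacuum value. The pointlike source hence does not model the breaking of
correlations that a firewall requires.

The term \eqref{eq:diff} also explains why the reported infinities for the wall
and the shell had the opposite sign and lay at the rear of the pulse. There
$\gamma$ rises to infinity at the end of the process, while here it falls from
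infinity at the start. We show in Appendix~\ref{app:wall} that both of those
outgoing pulses are smooth. In particular, the original formula (2.20)
of~\cite{BL} for the energy of the wall, which was declared incorrect
in~\cite{ZCKL}, holds for the point-split energy.

We have not determined the exact infimum in \eqref{eq:bounds}, where the two
bounds differ by about seven per cent. For the shell we have treated only the
spherically symmetric sector, as in~\cite{CKLZ}. Whether its outgoing pulse stays
smooth after summation over all angular momenta remains open.

\appendix

\section{Inverse of the boundary operator\label{app:G}}

This appendix constructs $G$. With Appendix~\ref{app:wall} in mind, we make at
first no assumption about $\theta$ in the past.

\begin{prop}\label{prop:G}
Let $\theta:\BbbR\to[0,\pi/2]$ be smooth, and let $F$ be smooth and zero for
$u\le u_0$. Then $\cL w=F$ has exactly one smooth solution $w=GF$ that is zero
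for $u\le u_0$. For each $I=[u_0,u_1]$ and each $n\ge0$, there is a constant
$C$, independent of $F$, such that
\begin{equation}
\|GF\|_{C^n(I)}\le C\|F\|_{C^n(I)}\,.
\label{eq:Cn}
\end{equation}
If $F$ is jointly smooth in $u$ and further parameters, so is $GF$.
\end{prop}

\begin{proof}
We may take $F$ real. For $0<\eta\le1$, let $w$ be the solution of the regular
equation $(\alpha+\eta)w'+\beta w=F$ that is zero for $u\le u_0$.
Differentiating $n$ times gives
\begin{equation}
(\alpha+\eta)w^{(n+1)}+(\beta+n\alpha')w^{(n)}
=F_n:=F^{(n)}+\sum_{j<n}c_{nj}w^{(j)}\,,
\end{equation}
where the $c_{nj}$ are smooth and independent of $\eta$.

At a zero of $\alpha$ we have $\alpha'=0$ and $\beta=1$. By compactness, there
is therefore a $\kappa>0$ such that
$m:=\beta+n\alpha'+\kappa(\alpha+\eta)\ge\frac12$ on $I$ for all $\eta\ge0$.
The function $z=e^{-\kappa u}w^{(n)}$ satisfies
\begin{equation}
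(\alpha+\eta)z'+mz=e^{-\kappa u}F_n\,,\qquad z(u_0)=0\,.
\end{equation}
At a point where $|z|$ attains its maximum over $I$, we have $zz'\ge0$. Hence
$\max_I|z|\le2\max_I|e^{-\kappa u}F_n|$. Induction on $n$ gives \eqref{eq:Cn}
for $w$, uniformly in $\eta$.

By the Arzel\`a-Ascoli theorem and a diagonal argument, there is a sequence
$\eta\to0$ along which $w$ and all its derivatives converge locally uniformly.
The limit solves $\cL w=F$ and obeys \eqref{eq:Cn}. The same estimate with
$\eta=0$ and $n=0$ gives uniqueness. Finally, a bounded linear operator on
$C^n(I)$ maps smooth $C^n(I)$-valued functions of the parameters to smooth ones.
As $n$ is arbitrary, this gives joint smoothness.
\end{proof}

Where $\alpha(u)=0$, the equation reads $w(u)=F(u)$. Where $\alpha(u)>0$, we
integrate it from $u'\in(u_*,u)$ to $u$ and let $u'\to u_*$, setting
$u_*=-\infty$ if $\alpha$ has no earlier zero. The boundary term
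$w(u')\exp(-\int_{u'}^u\gamma)$ tends to zero, because either $\gamma$ is not
integrable at $u_*$ or $w$ vanishes in the past. This proves \eqref{eq:G}. The
integral there converges absolutely, since $1/\alpha\le2\gamma$ near a zero of
$\alpha$.

When $\theta=0$ for $u\le0$, $\cL$ is the identity there. Any smooth $F$ can be
written as $F_-+F_+$, with $F_-$ supported in $u<0$ and $F_+$ zero in the far
past. Then $GF=F_-+GF_+$ is the unique smooth solution of $\cL w=F$.

\section{Bounds on the radiated energy\label{app:bounds}}

This appendix proves the two inequalities in \eqref{eq:bounds}.

\subsection{Lower bound}

\begin{prop}
Every creation profile satisfies
$\cE\ge\bigl(\frac1{3\pi}+\frac\pi{48}\bigr)\lambda$.
\end{prop}

\begin{proof}
By scaling we may set $\lambda=\frac12$. With $x=u-1$, the pulse occupies
$|x|\le1$. The two-point function of $\partial_uf$ is
\begin{equation}
\cJ=-\frac1{4\pi(x_1-x_2-i0)^2}+\partial_1\partial_2D\,,
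\end{equation}
and it is a non-negative form on $C_0^\infty(\BbbR)$.

\emph{Behaviour at infinity.} Let $\xi=-1/x$. For $|x_1|,|x_2|>1$,
\eqref{eq:flip} gives
\begin{equation}
\sgn(x_1x_2)\,x_1^2x_2^2\,\cJ=-\frac1{4\pi(\xi_1-\xi_2-i0)^2}\,.
\label{eq:inf1}
\end{equation}
For bounded $x_1$ and large $|x_2|$, it gives
$4\pi\sgn(x_2)\cJ=\partial_1S_1(x_1-x_2)^{-1}$. As $\partial S$ annihilates
constants, we may add $1/x_2$ to $(x_1-x_2)^{-1}$, and we obtain
\begin{equation}
\sgn(x_2)\,x_2^2\,\cJ=-\frac1{4\pi}\,\partial_1S_1\,\frac{x_1}{1+x_1\xi_2}\,.
\label{eq:inf2}
\end{equation}
The right-hand side is smooth across $\xi_2=0$.

\emph{Passage to a circle.} Let $y(x)$ be smooth and positive, with $y=|x|$ for
large $|x|$. Define
\begin{equation}
\sigma(x)=\int_{-\infty}^x\frac{dx'}{y^2(x')}\,,\qquad\Lambda=\sigma(\infty)\,.
\end{equation}
Then $\sigma=\xi$ for large negative $x$, and $\sigma=\Lambda+\xi$ for large
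positive $x$. In the coordinate $\sigma$, the two-point function is
$y_1^2y_2^2\cJ$. We compare it with that of the antiperiodic ground state,
\begin{equation}
\cJ_0=\frac1{2\Lambda}\sum_{\omega>0}\omega\,e^{-i\omega(s-i0)}
=-\frac{\pi\cos(\pi s/\Lambda)}{4\Lambda^2\sin^2\bigl(\pi(s-i0)/\Lambda\bigr)}
=-\frac1{4\pi(s-i0)^2}+\frac\pi{24\Lambda^2}+O(s^2)\,,
\end{equation}
where $s=\sigma_1-\sigma_2$ and $\omega\in(2\pi/\Lambda)(\mathbb Z+\frac12)$.
Let $Z=y_1^2y_2^2\cJ-\cJ_0$ on $(0,\Lambda)^2$. We have
\begin{equation}
\frac{y_1^2y_2^2}{(x_1-x_2-i0)^2}-\frac1{(\sigma_1-\sigma_2-i0)^2}
=\partial_{\sigma_1}\partial_{\sigma_2}
\ln\frac{x_1-x_2}{\sigma_1-\sigma_2}\,.
\end{equation}
The right-hand side is smooth. On the diagonal it is one sixth of the Schwarzian
derivative of $x(\sigma)$, which gives $\frac13y^3y''$. Hence $Z$ is smooth,
real and symmetric, and
\begin{equation}
Z(\sigma,\sigma)=y^4\cT-\frac{y^3y''}{12\pi}-\frac\pi{24\Lambda^2}\,.
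\label{eq:Zdiag}
\end{equation}
Extend $Z$ antiperiodically in each argument. The antiperiodic signs cancel the
signs in \eqref{eq:inf1} and \eqref{eq:inf2}, and so the extension is smooth on
$\BbbR^2$.

\emph{Positivity.} The form $\cJ_0+Z$ is continuous on the antiperiodic Sobolev
space $H^{1/2}$, and it is non-negative on smooth functions that vanish near
$\sigma=0$. These functions are dense, because $H^{-1/2}$ contains no nonzero
distribution supported at a point. The form is hence non-negative on
$\varphi_\omega=\Lambda^{-1/2}e^{i\omega\sigma}$. For $\omega>0$ we have
$(\varphi_\omega,\cJ_0\varphi_\omega)=0$, and so
$(\varphi_\omega,Z\varphi_\omega)\ge0$. Since $Z$ is real, the same holds for
$\omega<0$. The Fourier series of $Z$ converges absolutely, and therefore
\begin{equation}
\int_0^\Lambda Z(\sigma,\sigma)\,d\sigma
=\sum_\omega(\varphi_\omega,Z\varphi_\omega)\ge0\,.
\end{equation}
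By \eqref{eq:Zdiag}, this reads
\begin{equation}
\int y^2\,\cT\,dx\ge\frac1{12\pi}\int yy''\,dx+\frac\pi{24\Lambda}\,.
\end{equation}

Now let $y$ be the convolution of $\max(1,|x|)$ with an even, non-negative
mollifier whose support shrinks to a point. Then $\int y^2\cT\,dx\to\cE$,
$\int yy''\,dx\to2$ and $\Lambda\to4$. Thus $\cE\ge\frac1{6\pi}+\frac\pi{96}$,
which is the claim for $\lambda=\frac12$.
\end{proof}

\subsection{Upper bound}

\begin{prop}
The infimum of $\cE$ over creation profiles is at most $\lambda/(\sqrt3\,\pi)$.
\end{prop}

\begin{proof}
Set $\lambda=L=1$, and let $c>0$ and $\delta,\tau\in(0,\frac14)$. Let $\eta$ be
a smooth function of unit integral, positive on $(0,1)$ and zero elsewhere.
Define $g_\delta$ by $g_\delta'''=2c\,\delta^{-1}\eta(u/\delta)$ and
$g_\delta=0$ for $u\le0$. Then $g_\delta(u)=\delta^2g_1(u/\delta)$ is increasing
for $u>0$, and $g_\delta(1)\to c$ as $\delta\to0$. Let $\zeta:\BbbR\to[0,1]$ be
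smooth, equal to $1$ on $(-\infty,-1]$, positive on $(-1,0)$ and zero on
$[0,\infty)$. Then
\begin{equation}
\gamma(u)=\frac{\zeta\bigl((u-1)/\tau\bigr)}{g_\delta(u)}
\end{equation}
defines a creation profile.

For $u\le1-\tau$, $\gamma$ is decreasing, and so
$\nu_u(s)\le\gamma(u)e^{-\gamma(u)(u-s)}$. This implies $\int\nu_u\,ds\le1$ and
$\int(u-s)\nu_u\,ds\le g(u)$.

For $u\le2\delta$, we have $g=O(\delta^2)$ and $g''''=O(\delta^{-2})$. Formula
\eqref{eq:flux} then gives $\cT\le g'''/(12\pi)+O(1)$. This interval contributes
at most $c/(6\pi)+O(\delta)$ to $\cE$.

For $2\delta\le u\le1-\tau$, the integrand in \eqref{eq:flux} vanishes unless
$s_1$ or $s_2$ is less than $\delta$. We have $g'''=O(\delta^{-1})$ and
$\int_0^\delta\nu_u\,ds\le\delta\gamma(2\delta)e^{-\delta\gamma(2\delta)}$,
where $\delta\gamma(2\delta)$ is a positive multiple of $\delta^{-1}$. The
contribution of this interval is exponentially small in $\delta^{-1}$, uniformly
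in $\tau$.

For $1-\tau\le u\le1$, we fix $\delta$ and use \eqref{eq:three} for $D$ and
$\Sigma$. The functions $\gamma(u)$ and $1/\alpha(u)$ are bounded uniformly in
$\tau$. So is the kernel of $G$, because
$B(s)/\alpha(s)\le B(s)+B'(s)$. Since $\theta'=O(\tau^{-1})$, we have
$|\Sigma(s_1,s_2)|\le C/(\tau+|s_1-s_2|)$. Hence
$\cT=-\gamma'/(2\pi)+O(|\ln\tau|)$, and the contribution of this interval tends
to $1/\bigl(2\pi g_\delta(1)\bigr)$ as $\tau\to0$.

Letting $\tau\to0$ and then $\delta\to0$, we obtain
\begin{equation}
\inf\cE\le\frac c{6\pi}+\frac1{2\pi c}\,.
\end{equation}
The choice $c=\sqrt3$ gives the claim.
\end{proof}

\section{Wightman function in the sharp limit\label{app:sharp}}

\begin{prop}
The remainder $\mathcal R_\lambda$ in \eqref{eq:Wsharp} has $L^1$ norm
$O(\lambda^{-1}\ln\lambda)$ on every bounded set in the $(t_1,t_2)$ plane.
\end{prop}

\begin{proof}
From \eqref{eq:DN}, almost everywhere
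\begin{equation}
2\pi D=(A_1+A_2-2A_1A_2)\,\ell(u_1-u_2)\,,\qquad
2\pi N=(A-1)\,\ell(u-v)\,.
\label{eq:DNavg}
\end{equation}
We use two elementary estimates, valid on bounded sets. The integral of $|\ell|$
over an interval of length $\lambda^{-1}$ is $O(\lambda^{-1}\ln\lambda)$. So is
the $L^1$ norm of $\ell(\cdot-s)-\ell$, uniformly for $|s|\le\lambda^{-1}$.

Suppose first that neither $u_i$ lies in $(0,\lambda^{-1})$. At $u\le0$, $A$ is
the identity. At $u\ge\lambda^{-1}$, it is the average over $[0,\lambda^{-1}]$
with density $B'$. In each term of \eqref{eq:DNavg} that contains just one such
average, we replace the average by evaluation at zero. The second estimate
bounds the error. A double average occurs only for $u_1,u_2\ge\lambda^{-1}$,
where $A_1A_2\ell=-\ln\lambda-k_1$ exactly. These replacements turn $2\pi N$
into $\Theta(u)[\ell(-v)-\ell(u-v)]$. They turn $2\pi D$ into
$\ln(\lambda^2u_1u_2)+2k_1$ for $u_1,u_2>0$, into $\ln(1+u_1/|u_2|)$ for
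$u_1>0>u_2$, and into zero for $u_1,u_2<0$. Together with the symmetry of $D$,
this gives the explicit terms in \eqref{eq:Wsharp}.

It remains to treat the strip $0<u_1<\lambda^{-1}$; the other strip is similar.
The explicit terms in \eqref{eq:Wsharp} have $L^1$ norm
$O(\lambda^{-1}\ln\lambda)$ on this strip. The same holds for each term in
$\Delta\cW$ with at most one nontrivial average, as is seen by integrating first
over a variable that is not averaged. For $u_2\ge\lambda^{-1}$, the double
average is $-\ln\lambda+O(1)$, since $b'$ is bounded. For
$0<u_2<\lambda^{-1}$, $D$ itself is bounded, being a fixed smooth function of
$(\lambda u_1,\lambda u_2)$.
\end{proof}

\section{Wall and spherical shell\label{app:wall}}

In the models of~\cite{BL,CKLZ}, $\theta$ runs smoothly from $\pi/2$ at $t\le0$
to $0$ at $t\ge\lambda^{-1}$. As $\beta$ vanishes in the past,
Proposition~\ref{prop:G} defines $AF=G(\beta F)$ and $S=1-2A$ on all smooth
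functions. We define $D_\epsilon$ by \eqref{eq:DN}.

\begin{prop}\label{prop:wall}
For these $\theta$, $D_\epsilon$ converges locally boundedly to a smooth
function, and \eqref{eq:diff} holds wherever $\alpha>0$.
\end{prop}

\begin{proof}
Let $d>0$ be arbitrary. Let $\zeta$ be smooth, zero for $u\le-2d$ and one for
$u\ge-d$. For $u>-d$ we have $SF=G\cM(\zeta F)$ and $F=G\cL(\zeta F)$. For
$u_1,u_2>-d$, the calculation in \eqref{eq:key} therefore gives
\begin{equation}
D_\epsilon=G_1G_2\Bigl[\zeta_1\zeta_2\Sigma_\epsilon
+\frac1{2\pi}\bigl(\alpha_1\zeta_1'\beta_2+\beta_1\alpha_2\zeta_2'\bigr)
\ell_\epsilon(u_1-u_2)\Bigr]\,.
\end{equation}
The second term in the brackets is supported in $|u_1-u_2|\ge d$, and it
converges with all its derivatives. The first term is treated as in
Section~\ref{sec:quantum}.
\end{proof}

\subsection{Wall}

At $x>0$, the even modes of~\cite{BL} are
$(8\pi k)^{-1/2}[e_k(v)+(Se_k)(u)]$, with an infrared cutoff $k>\mu$. The odd
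modes are free. We have
\begin{equation}
\int_\mu^\infty\frac{dk}k\,e^{-k(\epsilon+is)}
=-\ell_\epsilon(s)-\ln\mu+\Phi\bigl(\mu(\epsilon+is)\bigr)\,,
\end{equation}
where $\Phi$ is entire. By Proposition~\ref{prop:wall}, the point-split
$\langle T_{uu}\rangle$ is smooth in $u$. It vanishes outside
$[0,\lambda^{-1}]$, where $S=\pm1$. Within the pulse it equals the mode integral
(2.17b) of~\cite{BL} minus $\gamma'(u)/(4\pi)$.

In the variable $\lambda u$, the only term that is unbounded as
$\lambda/\mu\to\infty$ comes from the constant $\ln(\lambda/\mu)$. Here
$S1=-1+2/b(\lambda u)$, with $b(y)=\exp\int_0^y\cot h$. Adding the two sides of
the wall, we find the total energy
\begin{equation}
\frac\lambda\pi\left(\ln(\lambda/\mu)\int_0^1\frac{b'^2}{b^4}\,dy+O(1)\right),
\end{equation}
which is formula (2.20) of~\cite{BL}.

\subsection{Shell}

Let the shell have radius $R>\lambda^{-1}$, and let $\tau=u+R$. The outgoing
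pulse lies within $-R/2<\tau<3R/2$. In this range, the outgoing part of the
spherically symmetric modes of~\cite{CKLZ} at $r>R$ is
\begin{equation}
E_k=-e^{-iku}+2i\sin(kR)\,(Ae_k)(\tau)
=-\cos(kR)\,e_k(\tau)-i\sin(kR)\,(Se_k)(\tau)\,.
\end{equation}
Hence
\begin{align}
&E_k(u_1)\overline{E_k(u_2)}-e^{-ik(u_1-u_2)}
\notag\\
&\qquad=\tfrac12\Bigl[\bigl(1-\cos(2kR)\bigr)(S_1S_2-1)
+i\sin(2kR)\,(S_1-S_2)\Bigr]e^{-ik(\tau_1-\tau_2)}\,.
\end{align}
This vanishes at $k=0$, so that the mode integral can be evaluated as in
Section~\ref{sec:quantum}. The term with no trigonometric factor gives
$\frac12D_\epsilon$. The other terms involve $\ell_\epsilon(s_1-s_2\pm2R)$ with
$|s_1-s_2|<2R$. The cross terms with $e_k(v)$ involve $\ell_\epsilon(s\pm R-v)$
and its conjugate, where $s+R\le u+2R<v$ near coincidence. None of these
logarithms reaches its singularity, and so all of them converge with all their
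derivatives.

It follows that $\langle T_{00}\rangle$ is smooth across the outgoing pulse at
$r>R$. Within the pulse, the expression in~\cite{CKLZ} exceeds it by
$\gamma'(u+R)/(16\pi^2r^2)$, and this term is the divergence reported there.

\end{document}
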